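\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Coll}{\mathrm{Coll}}
\def\s{\subseteq}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}{Claim}[theo]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[The HOD Hypothesis and the Kunen inconsistency]{The HOD Hypothesis as a definable Kunen inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E55. Secondary: 03E35, 03E45.}

\begin{abstract}
Call $\lambda$ weakly exacting if every ordinal definable subset of $V_\lambda$ is preserved by some non-trivial elementary embedding of $V_\lambda$ into itself. Let $\kappa$ be an extendible cardinal below the critical point of an I2-embedding. We prove that Woodin's HOD Hypothesis fails if and only if there is a weakly exacting cardinal above $\kappa$, if and only if some cardinal above $\kappa$ carries no rigid ordinal definable structure (Theorem \ref{main}). Thus, as in the case of $L$ and $0^\#$, the universe can be far from HOD only in the presence of non-trivial self-embeddings. As applications, we recast the HOD Conjecture at the level of I2 as a Kunen-type inconsistency, and we obtain, assuming the GCH in HOD, a converse to Woodin's theorem on the rigidity of the levels of HOD. Finally, we show in ZFC that small forcing creates neither exacting nor ultraexacting cardinals, which answers a question of L\"ucke and Poveda.
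\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of the distance between the set-theoretic universe and HOD in the presence of very large cardinals. Our concern is the second alternative of Woodin's HOD Dichotomy, and the question of what can cause it.

The model for this question is the theory of $L$. By Jensen's covering lemma, either $L$ computes correctly the successor of every singular cardinal, or every uncountable cardinal is inaccessible in $L$. Combined with a theorem of Kunen, the lemma also explains the second alternative: it occurs exactly when there is a non-trivial elementary embedding of $L$ into itself. Woodin discovered that the first of these two facts has a counterpart for HOD.

Recall that $S^\theta_\omega$ denotes the set of ordinals below $\theta$ of cofinality $\omega$. A regular cardinal $\delta$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\delta$, no partition of $S^\delta_\omega$ into $\eta$ stationary sets belongs to HOD.

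\begin{theo}[\cite{SEM}]
If $\kappa$ is extendible, then exactly one of the following holds:
\begin{enumerate}
\item Every singular cardinal $\lambda>\kappa$ is singular in $\HOD$, and $(\lambda^+)^{\HOD}=\lambda^+$.
\item Every regular cardinal $\delta\geq\kappa$ is $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
\end{theo}

The \emph{HOD Hypothesis} says that a proper class of regular cardinals fail to be $\omega$-strongly measurable in HOD. The \emph{HOD Conjecture} says that this is provable from an extendible cardinal, and the \emph{Weak HOD Conjecture} that it is provable from an extendible cardinal with a huge cardinal above it.

Bagaria and Poveda \cite[\S8.2]{BP} showed that HOD may miscompute the successors of all regular cardinals in a class forcing extension that preserves $C^{(n)}$-extendible cardinals. So the dividing line lies at the singular cardinals. Blue, Larson and Sargsyan \cite{BLS} proved that the HOD Hypothesis can fail, in a model with no supercompact cardinal. When there is an extendible cardinal, the known routes to its failure start from self-embeddings. These are provided by large cardinals beyond Choice \cite{SEM,BKW} or, within ZFC, by the exacting cardinals of Aguilera, Bagaria and L\"ucke \cite{ABL}.

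\smallskip

What is missing from the analogy with $L$ is the converse: does the failure of the HOD Hypothesis \emph{produce} self-embeddings? The closest results we know of are due to Goldberg \cite{Gol}. He proved, assuming large cardinals, that the HOD Hypothesis is equivalent to a uniqueness property of elementary embeddings between levels of the cumulative hierarchy, and also to the existence of ordinal definable $\omega$-J\'onsson algebras. When the hypothesis fails, these results give pairs of distinct embeddings and proper subalgebras, but no embedding of a structure into itself.

We prove the converse in the presence of an I2-embedding. Say that a limit ordinal $\lambda$ is \emph{weakly exacting} if for every ordinal definable $A\s V_\lambda$ there is a non-trivial elementary embedding of $\langle V_\lambda,\in,A\rangle$ into itself. Say that a structure, always for a finite language, is \emph{rigid} if its only elementary self-embedding is the identity.

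\begin{theo}\label{main}
Suppose that $\kappa$ is extendible and $\delta>\kappa$ is the critical point of an I2-embedding. The following are equivalent:
\begin{enumerate}
\item The $\HOD$ Hypothesis fails.
\item There is a club $C\s\delta$ such that every $\lambda\in C\cap S^\delta_\omega$ is weakly exacting.
\item There is a weakly exacting cardinal above $\kappa$.
\item There is a cardinal $\lambda>\kappa$ such that no ordinal definable structure with universe $\lambda$ is rigid.
\end{enumerate}
\end{theo}

By a theorem of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}, every set carries a rigid relation. Under our assumptions, then, the HOD Hypothesis is exactly the definable version of that theorem for cardinals above $\kappa$.

The new implication is $(1)\Rightarrow(2)$. Aguilera, Bagaria, Goldberg and L\"ucke \cite{ABGL} used Prikry forcing to obtain an exacting cardinal from an I2-embedding. We show that, if the HOD Hypothesis fails, the club filter on $S^\delta_\omega$ does much of the work of that forcing inside $V$.

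Let us be explicit about the limits of the result. It does not decide the HOD Conjecture, and the embeddings it yields act on sets, not on the whole of HOD. Some rank-into-rank assumption is needed for $(1)\Rightarrow(3)$, unless the HOD Conjecture is true (Remark \ref{needed}). We do not know whether one is needed for $(1)\Rightarrow(4)$.

\medskip

The paper is arranged as follows. In Section 2 we show that weakly exacting cardinals have a Berkeley-like property for transitive sets in HOD. Section 3 isolates the consequence of I2 that we use. Section 4 deals with ordinal definable stationary sets, and ends with the principle of exchange of quantifiers on which the paper rests (Theorem \ref{exchange}). Theorem \ref{main} is proved in Section 5.

Section 6 contains applications. We first relate the theorem to the HOD Conjecture. We then show that, after collapsing a cardinal below $\kappa$, there are self-embeddings of sets in HOD that reach beyond the bound set by Kunen's theorem. Lastly, we prove that small forcing does not create exacting cardinals, although it does create weakly exacting ones when the HOD Hypothesis fails.

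\section{A Berkeley-like property of weakly exacting cardinals}

We work in ZFC and write $<_{\OD}$ for the canonical well-ordering of the ordinal definable sets. Kunen's theorem \cite{Kun} states that there is no non-trivial elementary embedding of any $V_{\alpha+2}$ into itself. Hence, if $\lambda$ is a limit ordinal and $j:V_\lambda\to V_\lambda$ is non-trivial and elementary, then
\begin{equation}\label{kunen}
j(\alpha)\neq\alpha\quad\text{whenever }\crit(j)\leq\alpha<\lambda.
\end{equation}
It follows that $\lambda$ is the supremum of the critical sequence of $j$. In particular, $\lambda$ is a cardinal of cofinality $\omega$ and $|V_\lambda|=\lambda$. We say that $j$ \emph{preserves} $A\s V_\lambda$ if it is elementary from $\langle V_\lambda,\in,A\rangle$ to itself.

The argument for (2) below is the one used for exacting cardinals in \cite{ABL}.

\begin{lemma}\label{basic}
Let $\lambda$ be weakly exacting.
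\begin{enumerate}
\item For every $\alpha<\lambda$, every $\OD$ set $A\s V_\lambda$ is preserved by a non-trivial embedding with critical point above $\alpha$.
\item $\lambda$ is regular in $\HOD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): An embedding that preserves $(A\times\{0\})\cup\{\langle\alpha,1\rangle\}$ preserves $A$ and fixes $\alpha$. By \eqref{kunen}, its critical point is above $\alpha$.

(2): Suppose $c\in\HOD$ maps some $\mu<\lambda$ cofinally into $\lambda$. By (1), there is a non-trivial $j$ preserving $c$ with $\crit(j)>\mu$. Then $j$ fixes every value of $c$, contrary to \eqref{kunen}.
\end{proof}

\begin{defi}[\cite{ABL}]\label{defexacting}
A cardinal $\lambda$ is \emph{exacting} if for all $\alpha<\lambda<\zeta$ there are $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\s X$ and an elementary embedding $j:X\to V_\zeta$ such that $j\restriction\alpha=\mathrm{id}$, $j\restriction\lambda\neq\mathrm{id}$ and $j(\lambda)=\lambda$. It is \emph{ultraexacting} if one may also require $j\restriction V_\lambda\in X$.
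\end{defi}

\begin{prop}
Every exacting cardinal is weakly exacting.
\end{prop}

\begin{proof}
Suppose $\lambda$ is exacting and $A\s V_\lambda$ is the $<_{\OD}$-least set preserved by no non-trivial embedding. By reflection, choose a limit ordinal $\zeta>\lambda$ such that $A$ is definable in $V_\zeta$ from $\lambda$. If $j:X\to V_\zeta$ is as in Definition \ref{defexacting}, then $A\in X$ and $j(A)=A$. So $j\restriction V_\lambda$ preserves $A$, a contradiction.
\end{proof}

The definition of weak exactingness speaks only of subsets of $V_\lambda$, but it yields self-embeddings of larger sets. When we pass to a generic extension, HOD without a superscript will always mean $\HOD^V$.

\begin{defi}
A set $M\in\HOD$ is \emph{$\lambda$-decomposable} in a generic extension $V[G]$ if $V[G]$ contains a sequence $\langle f_n:n<\omega\rangle$ of functions $f_n:\lambda\to M$, each of them in HOD, whose ranges cover $M$.
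\end{defi}

\begin{prop}\label{berkeley}
Let $\lambda$ be weakly exacting, let $\alpha<\lambda$, and let $M\in\HOD$ be a transitive set with $\lambda\in M$. If $M$ is $\lambda$-decomposable in a (possibly trivial) generic extension $V[G]$, then $V[G]$ contains an elementary embedding $j:M\to M$ with $\alpha<\crit(j)<\lambda=j(\lambda)$.
\end{prop}

\begin{proof}
Consider the following game in $V$. In round $n$, player I chooses a function $f_n:\lambda\to M$ in HOD and an ordinal $\beta_n<\lambda$. Player II replies with a partial elementary map $p_n$ from $M$ to $M$ such that:
\begin{itemize}
\item $p_n$ extends her earlier moves, and its domain includes $f_i[\beta_n]$ for all $i\leq n$.
\item $p_n$ fixes $\lambda$ and all ordinals $\leq\alpha$, and moves some ordinal below $\lambda$.
\end{itemize}
Player II wins if she can always move. The game is closed, hence determined.

\begin{claim}
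Player II has a winning strategy.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise I has one. He then has an ordinal definable one, $\tau$. Indeed, the usual assignment of ordinal ranks to the positions that are winning for him is OD, and he may always play the $<_{\OD}$-least move after which all legal replies lower the rank.

Fix a limit ordinal $\zeta$ with $M,\tau\in V_\zeta$, and let
$$A=\{\langle\varphi,a\rangle: a\in V_\lambda\ \wedge\ V_\zeta\models\varphi(a,\lambda,M,\tau)\}.$$
By Lemma \ref{basic}, some non-trivial $k:V_\lambda\to V_\lambda$ with $\crit(k)>\alpha$ preserves $A$. Let $X$ be the set of elements of $V_\zeta$ that are definable in $V_\zeta$ from $\lambda$, $M$, $\tau$ and a member of $V_\lambda$. Anything definable in $V_\zeta$ from finitely many members of $X$ is again in $X$.

If $x$ is the unique solution of $\varphi(x,a,\lambda,M,\tau)$ in $V_\zeta$, let $\hat k(x)$ be the unique solution of $\varphi(x,k(a),\lambda,M,\tau)$. Since $k$ preserves $A$, the map $\hat k:X\to X$ is well defined and preserves truth in $V_\zeta$. It extends $k$ and fixes $\lambda$ and $M$.

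We describe a play against $\tau$ in which all moves belong to $X$. If the moves before round $n$ are in $X$, then so is $\langle f_n,\beta_n\rangle$, because $\tau\in X$. Player II picks $\beta<\lambda$ above $\beta_n$, above $\crit(k)$ and above her previous choices of $\beta$, and plays
$$p_n=\hat k\restriction\Big(\{\lambda\}\cup\beta\cup\bigcup_{i\leq n}f_i[\beta]\Big).$$
This move is legal. Moreover, $\hat k(f_i(\xi))=\hat k(f_i)(k(\xi))$ for $\xi<\beta$. So $p_n$ is definable from $\lambda$, the $f_i$, the $\hat k(f_i)$ and $k\restriction\beta$. The last of these is in $V_\lambda$, and therefore $p_n\in X$. Thus II defeats $\tau$, a contradiction.
\end{proof}

In $V[G]$, let I play a sequence $\langle f_n:n<\omega\rangle$ witnessing decomposability, together with an increasing sequence $\langle\beta_n:n<\omega\rangle$ cofinal in $\lambda$. Each finite part of his play is in $V$, so the strategy of II supplies legal replies $p_n$. Their union is the desired embedding.
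\end{proof}

\section{I3-reflecting cardinals}

If $T$ is a stationary subset of an ordinal of uncountable cofinality, then ``for almost all $\alpha\in T$'' will mean ``for all $\alpha\in T$ outside a non-stationary set''.

\begin{defi}
An inaccessible cardinal $\delta$ is \emph{I3-reflecting} if for every $A\s V_\delta$, for almost all $\lambda\in S^\delta_\omega$ there is a non-trivial elementary embedding $j:V_\lambda\to V_\lambda$ that preserves $A\cap V_\lambda$.
\end{defi}

Recall that an \emph{I2-embedding} is a non-trivial elementary embedding $j:V\to M$, with $M$ transitive, such that $V_{\lambda^*}\s M$. Here $\lambda^*$ is the supremum of the critical sequence $\langle\delta_n:n<\omega\rangle$ of $j$.

We use the following standard facts (see \cite[\S3]{Dim} or \cite[\S2.2]{LP}). One may assume that $j$ is given by an extender. It can then be iterated, and the $\omega$-th iterate $M_\omega$ is well-founded and includes $V_{\lambda^*}$. The iteration maps satisfy $\crit(j_{n,\omega})=\delta_n$ and $j_{n,\omega}(\delta_n)=\lambda^*$, and $j_{0,n}$ agrees on $V_{\lambda^*}$ with the $n$-fold composition $j^n$.

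The next proposition is a form, with a predicate added, of the classical reflection from I2 to I3 (cf.\ \cite{Lav97}).

\begin{prop}\label{I2}
The critical point of an I2-embedding is I3-reflecting.
\end{prop}

\begin{proof}
Let $j$ be as above, with $\delta=\delta_0$. Fix $A\s V_\delta$ and write $\mathfrak A_\gamma$ for $\langle V_\gamma,\in,A\cap V_\gamma\rangle$. Consider the game in which, in round $n$, player I chooses $\alpha_n<\delta$ and player II replies with a pair $\langle\gamma_n,e_n\rangle$ such that:
\begin{itemize}
\item $\alpha_n<\gamma_n<\delta$ and $\mathfrak A_{\gamma_n}\prec\mathfrak A_\delta$.
\item $e_0=\varnothing$. If $n\geq1$, then $\gamma_{n-1}<\gamma_n$, and $e_n:\mathfrak A_{\gamma_{n-1}}\to\mathfrak A_{\gamma_n}$ is elementary and extends $e_{n-1}$.
\item If $n\geq2$, then $e_n(\gamma_0)=\gamma_1$.
\end{itemize}
Player II wins if she can always move. In that case $\bigcup_ne_n$ is a non-trivial elementary self-embedding of $\mathfrak A_\lambda$, where $\lambda=\sup_n\gamma_n$.

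Suppose II has a winning strategy. Let $C$ be the club of those $\lambda<\delta$ such that the strategy answers any $\alpha_0,\dots,\alpha_n<\lambda$ with some $\gamma_n<\lambda$. For $\lambda\in C\cap S^\delta_\omega$, letting I play a sequence cofinal in $\lambda$ produces the required embedding. As the game is determined, it only remains to show that I has no winning strategy.

So suppose $\tau:V_\delta\to\delta$ is one, viewed as a function of the previous moves of II. Put $A^*=j_{0,\omega}(A)$ and $\tau^*=j_{0,\omega}(\tau)$. Then $\tau^*$ is winning in $M_\omega$ for the game associated with $\lambda^*$ and $A^*$. By the facts above, $A^*\cap V_{\delta_n}=j^n(A)$,
$$\langle V_{\delta_n},\in,j^n(A)\rangle\prec\langle V_{\lambda^*},\in,A^*\rangle,$$
and $\tau^*$ maps $V_{\delta_n}$ into $\delta_n$.

Let II play $\gamma_n=\delta_n$ and, for $n\geq1$, $e_n=j\restriction V_{\delta_{n-1}}$. The sequence of her moves before round $n$ lies in $V_{\delta_n}$, so $\tau^*$ responds with some $\alpha_n<\delta_n$. Hence all her moves are legal. Thus the tree of legal positions consistent with $\tau^*$ is ill-founded in $V$. By absoluteness it is ill-founded in $M_\omega$, so $\tau^*$ is not winning there. This is a contradiction.
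\end{proof}

\section{Some reflection properties of definable stationary sets}

We say that HOD has the \emph{$\kappa$-cover property} if every set of ordinals of size less than $\kappa$ is included in a set in HOD of size less than $\kappa$. The material up to Proposition \ref{HHcover} comes from the proofs of the HOD Dichotomy by Woodin \cite{SEM} and Goldberg \cite{Gol}, which build on arguments of Ulam and Solovay. We give the proofs because we need the statements for singular ordinals too.

\begin{lemma}\label{bound}
Suppose $\kappa$ is extendible and $\HOD$ does not have the $\kappa$-cover property. Then there is an infinite cardinal $\eta<\kappa$ such that for no $\theta$ of uncountable cofinality is there an $\OD$ sequence $\langle S_\xi:\xi<\eta\rangle$ of pairwise disjoint stationary subsets of $S^\theta_\omega$.
\end{lemma}

\begin{proof}
The existence of such a $\theta$ and such a sequence is a $\Sigma_2$ property of $\eta$. Suppose it holds for all $\eta<\kappa$. Since $V_\kappa\prec_{\Sigma_3}V$ \cite[Proposition 23.10]{Kan}, it holds for all $\eta$. We show that HOD has the $\kappa$-cover property.

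Let $a$ be a set of ordinals with $|a|<\kappa$. Choose a cardinal $\eta\geq\kappa$ with $a\s\eta$, and witnesses $\theta$ and $\langle S_\xi:\xi<\eta\rangle$. Every club in $\theta$ meets each $S_\xi$, so $\cof(\theta)\geq\kappa$.

As $\kappa$ is supercompact, there is $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\theta$ and ${}^{\theta}M\s M$. Let $\gamma^*=\sup j[\theta]$. In $M$, the cofinality of $\gamma^*$ is uncountable and less than $j(\kappa)$, and so $\gamma^*<j(\theta)$. The map $j$ is continuous at ordinals of cofinality $\omega$. Hence the preimage of any club of $\gamma^*$ is unbounded in $\theta$ and closed under suprema of $\omega$-sequences, and so it meets each $S_\xi$. Thus each $j(S_\xi)\cap\gamma^*$ is stationary in $\gamma^*$.

Since $j(a)=j[a]$, elementarity yields $\gamma<\theta$ with $\omega<\cof(\gamma)<\kappa$ such that $a$ is included in
$$b=\{\xi<\eta: S_\xi\cap\gamma\text{ is stationary in }\gamma\}.$$
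The set $b$ is in HOD, and $|b|\leq\cof(\gamma)<\kappa$ because the $S_\xi$ are disjoint.
\end{proof}

\begin{defi}
Let $\cof(\theta)>\omega$. An \emph{atom} is an OD stationary set $T\s S^\theta_\omega$ that cannot be split into two OD stationary sets.
\end{defi}

Thus an OD stationary subset of an atom $T$ contains almost all elements of $T$.

\begin{lemma}\label{atoms}
Let $\eta$ be as in Lemma \ref{bound} and let $\cof(\theta)>2^\eta$. Then every $\OD$ stationary set $S\s S^\theta_\omega$ includes an atom.
\end{lemma}

\begin{proof}
Suppose $S$ includes none. We define an OD sequence $\langle\mathcal P_i:i\leq\eta\rangle$ of partitions of $S$. Note that every piece of such a partition is OD, being the piece that contains a certain ordinal.

Let $\mathcal P_0=\{S\}$. Obtain $\mathcal P_{i+1}$ by dividing each stationary piece of $\mathcal P_i$ according to its $<_{\OD}$-least splitting into two stationary sets. At limit stages take the common refinement.

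Since $|\mathcal P_\eta|\leq2^\eta<\cof(\theta)$, some $T\in\mathcal P_\eta$ is stationary. Let $T_i$ be the piece of $\mathcal P_i$ that includes $T$. Then $\langle T_i\setminus T_{i+1}:i<\eta\rangle$ is an OD sequence of pairwise disjoint stationary sets, contrary to the choice of $\eta$.
\end{proof}

For each $\alpha$ of cofinality $\omega$, let $\mu_\alpha$ be its cofinality in HOD, and let $c_\alpha:\mu_\alpha\to\alpha$ be the $<_{\OD}$-least increasing cofinal map. If HOD has the $\kappa$-cover property, then $\mu_\alpha<\kappa$ for all such $\alpha$.

\begin{lemma}\label{split}
Suppose $\kappa$ is uncountable, $\HOD$ has the $\kappa$-cover property, and $\delta>\kappa$ is regular. Then there are $\mu<\kappa$ and an $\OD$ sequence $\langle S_\xi:\xi<\delta\rangle$ of pairwise disjoint stationary subsets of $\{\alpha\in S^\delta_\omega:\mu_\alpha=\mu\}$.
\end{lemma}

\begin{proof}
Fix $\mu<\kappa$ such that $S=\{\alpha\in S^\delta_\omega:\mu_\alpha=\mu\}$ is stationary. There is $i<\mu$ such that $\{\alpha\in S:c_\alpha(i)>\beta\}$ is stationary for every $\beta<\delta$. For otherwise, intersecting $\mu$ clubs, we find a single $\beta<\delta$ that bounds the range of $c_\alpha$ for almost all $\alpha\in S$, which is absurd.

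By Fodor's lemma, $\{\alpha\in S:c_\alpha(i)=\beta\}$ is stationary for unboundedly many $\beta<\delta$. List these sets in the order of the $\beta$'s.
\end{proof}

\begin{prop}[\cite{SEM}]\label{HHcover}
If $\kappa$ is extendible, then the $\HOD$ Hypothesis holds if and only if $\HOD$ has the $\kappa$-cover property.
\end{prop}

\begin{proof}
If the cover property holds, then by Lemma \ref{split} no regular $\delta>\kappa$ is $\omega$-strongly measurable in HOD. If it fails, then by Lemma \ref{bound} every regular $\delta\geq\kappa$ is.
\end{proof}

We now come to the main step. When the HOD Hypothesis fails, the quantifiers ``for every $A$'' and ``for almost all $\lambda$'' can be exchanged, provided that the first is then restricted to ordinal definable sets.

\begin{theo}\label{exchange}
Suppose that $\kappa$ is extendible, the $\HOD$ Hypothesis fails, and $\delta\geq\kappa$ is inaccessible. Let $\varphi(x,y)$ be a formula with ordinal parameters. Assume that for every $A\s V_\delta$,
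$$\varphi(\lambda,A\cap V_\lambda)\text{ holds for almost all }\lambda\in S^\delta_\omega.$$
Then for almost all $\lambda\in S^\delta_\omega$,
$$\varphi(\lambda,A)\text{ holds for every ordinal definable }A\s V_\lambda.$$
\end{theo}

\begin{proof}
Suppose not. Then the set $S$ of those $\lambda\in S^\delta_\omega$ for which the conclusion fails is stationary, and it is OD. For $\lambda\in S$, let $A_\lambda$ be the $<_{\OD}$-least subset of $V_\lambda$ such that $\neg\varphi(\lambda,A_\lambda)$. The sequence $\langle A_\lambda:\lambda\in S\rangle$ is OD. By Proposition \ref{HHcover} and Lemmas \ref{bound} and \ref{atoms}, there is an atom $T\s S$.

\begin{claim}
There is $A\s V_\delta$ such that $A_\lambda=A\cap V_\lambda$ for almost all $\lambda\in T$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $\beta<\delta$. Since $|V_{\beta+1}|<\delta$, there is $a_\beta\s V_\beta$ such that
$$T_\beta=\{\lambda\in T:A_\lambda\cap V_\beta=a_\beta\}$$
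is stationary. The set $a_\beta$ equals $A_\lambda\cap V_\beta$ for some $\lambda$, so it is OD, even though its elements need not be. Hence $T_\beta$ is OD. As $T$ is an atom, there is a club $C_\beta\s\delta$ with $T\cap C_\beta\s T_\beta$.

If $\beta<\beta'$, then $T_\beta\cap T_{\beta'}\neq\varnothing$, and so $a_\beta=a_{\beta'}\cap V_\beta$. Let $A=\bigcup_{\beta<\delta}a_\beta$. If $\lambda\in T$ belongs to the diagonal intersection of the $C_\beta$, then
\[
A_\lambda=\bigcup_{\beta<\lambda}(A_\lambda\cap V_\beta)=\bigcup_{\beta<\lambda}a_\beta=A\cap V_\lambda.\qedhere
\]
\end{proof}

For this $A$, the formula $\varphi(\lambda,A\cap V_\lambda)$ fails on a stationary subset of $S^\delta_\omega$, contrary to the assumption.
\end{proof}

\section{The HOD Hypothesis and rigid structures}

We first show that covering yields definable rigid structures. The claim in the proof adapts Woodin's proof of Kunen's theorem (see \cite[\S23]{Kan}), in the spirit of Goldberg's proof \cite{Gol} that, given a strongly compact cardinal, the HOD Hypothesis rules out embeddings of HOD into itself.

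\begin{prop}\label{rigid}
Suppose $\kappa$ is uncountable and $\HOD$ has the $\kappa$-cover property. Then every cardinal $\lambda>\kappa$ is the universe of a rigid $\OD$ structure.
\end{prop}

\begin{proof}
For each regular $\delta>\kappa$, let $\langle S^\delta_\xi:\xi<\delta\rangle$ be the $<_{\OD}$-least sequence as in Lemma \ref{split}. Let $\mathfrak R$ be the structure with universe $\lambda$, a constant for $\kappa$, and the following relations:
\begin{itemize}
\item The ordering of $\lambda$, and the set of cardinals below $\lambda$.
\item $\{\langle\alpha,i,c_\alpha(i)\rangle:\alpha\in S^\lambda_\omega,\ i<\mu_\alpha\}$.
\item $\{\langle\delta,\xi,\alpha\rangle:\kappa<\delta<\lambda,\ \delta\text{ regular},\ \xi<\delta,\ \alpha\in S^\delta_\xi\}$.
\item $\{\langle\xi,\alpha\rangle:\xi<\lambda,\ \alpha\in S^\lambda_\xi\}$, if $\lambda$ is regular.
\item The graph of $c_\lambda$, if $\cof(\lambda)=\omega$.
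\end{itemize}
This structure is OD. Let $j:\mathfrak R\to\mathfrak R$ be elementary. We begin by noting that
\begin{equation}\label{fix}
\text{if }\alpha\in S^\lambda_\omega,\ j[\alpha]\s\alpha\text{ and }j(\mu_\alpha)=\mu_\alpha,\text{ then }j(\alpha)=\alpha.
\end{equation}
Indeed, $c_{j(\alpha)}$ is then an increasing cofinal map from $\mu_\alpha$ to $j(\alpha)$. For every $i<\mu_\alpha$ we have $c_{j(\alpha)}(i)\leq c_{j(\alpha)}(j(i))=j(c_\alpha(i))<\alpha$. So $j(\alpha)\leq\alpha$.

\begin{claim}
Let $\delta>\kappa$ be regular, and suppose that either $\delta=\lambda$, or $\delta<\lambda$ and $j(\delta)=\delta$. Then $j\restriction\delta$ is the identity.
\end{claim}

\begin{proof}[Proof of claim]
In both cases $j$ maps $\delta$ into $\delta$, and maps $S^\delta_\xi$ into $S^\delta_{j(\xi)}$. Given $\xi<\delta$, use stationarity to pick $\alpha\in S^\delta_\xi$ with $j[\alpha]\s\alpha$. All members of the sets $S^\delta_{\xi'}$ have the same cofinality in HOD, so $j(\mu_\alpha)=\mu_{j(\alpha)}=\mu_\alpha$. By \eqref{fix}, $\alpha=j(\alpha)\in S^\delta_{j(\xi)}$. Hence $j(\xi)=\xi$.
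\end{proof}

If $\lambda$ is regular, we are done. So assume $\lambda$ is singular. Then $\kappa^+$ is definable in $\mathfrak R$, and the claim shows that $j\restriction\kappa^+$ is the identity.

It follows that $j$ has unboundedly many fixed points. If $\cof(\lambda)=\omega$, the values of $c_\lambda$ are fixed, since $\mu_\lambda<\kappa$. Otherwise unboundedly many $\alpha\in S^\lambda_\omega$ are closed under $j$, and \eqref{fix} applies to them.

For each fixed point $\alpha\geq\kappa$, the cardinal $\alpha^+<\lambda$ is also fixed. So $j\restriction\alpha^+$ is the identity, by the claim. Therefore $j$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Let $\varphi(\lambda,A)$ say that some non-trivial elementary embedding of $V_\lambda$ into itself preserves $A$. By Proposition \ref{I2}, $\delta$ is I3-reflecting, which is the assumption of Theorem \ref{exchange} for $\varphi$. The conclusion of that theorem is (2).

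$(2)\Rightarrow(3)$: This is clear, as $\delta>\kappa$.

$(3)\Rightarrow(4)$: Let $\lambda>\kappa$ be weakly exacting. Any OD structure with universe $\lambda$ is coded by an OD set $A\s V_\lambda$. If $j$ is non-trivial and preserves $A$, then $j\restriction\lambda$ is a non-trivial elementary self-embedding of the structure.

$(4)\Rightarrow(1)$: Combine Propositions \ref{HHcover} and \ref{rigid}.
\end{proof}

Note that the proof uses nothing about $\delta$ beyond its being I3-reflecting.

\begin{remark}\label{needed}
If the HOD Conjecture is false, then an extendible cardinal alone does not give $(1)\Rightarrow(3)$. For suppose that $\kappa$ is extendible, the HOD Hypothesis fails, and (3) holds. Let $\lambda$ be the least limit ordinal above $\kappa$ that admits a non-trivial elementary $j:V_\lambda\to V_\lambda$. Then $V_\lambda\models\mathrm{ZFC}$, and the members of the critical sequence of $j$ are extendible in $V_\lambda$. Let $\kappa'>\kappa$ be one of them. In $V_\lambda$ there is no weakly exacting cardinal above $\kappa'$. Yet the HOD Hypothesis fails in $V_\lambda$, by Lemma \ref{bound} and the inclusion $\HOD^{V_\lambda}\s\HOD$.
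\end{remark}

\section{Some applications}

\subsection{On the HOD Conjecture}

Let $\mathsf T$ be the theory ZFC $+$ ``There is an extendible cardinal below the critical point of an I2-embedding''. By Theorem \ref{main}, $\mathsf T$ proves the HOD Hypothesis if and only if it refutes the existence of a weakly exacting cardinal above the least extendible cardinal.

The link with Kunen's theorem can also be expressed with no mention of extendibility. L\"ucke and Poveda \cite{LP} showed that, if the Weak HOD Conjecture holds, then no exacting cardinal is a limit of exacting cardinals. Their argument gives the first implication below. The second is a converse.

\begin{cor}
Each of the following statements implies the next:
\begin{enumerate}
\item The Weak $\HOD$ Conjecture.
\item $\mathrm{ZFC}$ proves that no weakly exacting cardinal is a limit of weakly exacting cardinals.
\item $\mathsf T$ proves the $\HOD$ Hypothesis.
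\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: Argue in ZFC. Let $\lambda$ be weakly exacting, and let $j:V_\lambda\to V_\lambda$ be non-trivial, with critical point $\kappa$. Then $V_\lambda$ is a model of ZFC in which $\kappa$ is extendible and $j(\kappa)$ is huge. By (1) and Proposition \ref{HHcover}, $\HOD^{V_\lambda}$ has the $\kappa$-cover property in $V_\lambda$. So no ordinal of cofinality $\omega$ between $\kappa$ and $\lambda$ is regular in HOD. By Lemma \ref{basic}, none is weakly exacting.

$(2)\Rightarrow(3)$: Suppose the HOD Hypothesis fails in a model of $\mathsf T$, and let $C$ be as in Theorem \ref{main}(2). The supremum of the first $\omega$ members of $C\cap S^\delta_\omega$ is a weakly exacting limit of weakly exacting cardinals.
\end{proof}

\subsection{On embeddings of the levels of HOD}

Woodin proved that, if $\kappa$ is extendible and the HOD Hypothesis holds, then Kunen's theorem holds for the levels of HOD even with respect to embeddings from outside HOD, provided their critical point is at least $\kappa$. To obtain a converse we need to know that the successors of a weakly exacting cardinal in HOD have small cofinality. We use the argument of Kunen and Prikry \cite{KP} on descendingly incomplete ultrafilters.

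\begin{lemma}\label{cofinality}
Let $\eta$ be as in Lemma \ref{bound} and let $\mu=2^\eta$. If $\theta$ is regular in $\HOD$ and $\cof(\theta)\leq\mu$, then $\cof((\theta^+)^{\HOD})\leq\mu$.
\end{lemma}

\begin{proof}
Let $\theta'=(\theta^+)^{\HOD}$ and suppose $\cof(\theta')>\mu$. By Lemma \ref{atoms}, there is an atom $T\s S^{\theta'}_\omega$. Observe that:
\begin{itemize}
\item[$(*)$] If $h$ is an OD function from a final segment of $T$ to $\theta$, then there is $\nu<\theta$ such that $h(\xi)<\nu$ for almost all $\xi\in T$.
\end{itemize}
Indeed, as $\cof(\theta)<\cof(\theta')$, the OD set $\{\xi:h(\xi)<\nu\}$ is stationary for some $\nu<\theta$.

Fix in HOD a sequence of injections $e_\xi:\xi\to\theta$, for $\xi<\theta'$. For $\beta<\theta'$, let $\nu(\beta)<\theta$ be least such that $e_\xi(\beta)<\nu(\beta)$ for almost all $\xi\in T$. It exists by $(*)$, and the map $\beta\mapsto\nu(\beta)$ is in HOD. Since $\theta'$ is regular in HOD, there are $\nu^*<\theta$ and an increasing sequence $\langle\beta_i:i<\theta\rangle\in\HOD$, bounded in $\theta'$, with $\nu(\beta_i)=\nu^*$ for all $i$.

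For $\xi\in T$ above all the $\beta_i$, the set $\{i<\theta:e_\xi(\beta_i)<\nu^*\}$ has size less than $\theta$ in HOD. So its supremum $h(\xi)$ is less than $\theta$. By $(*)$, there is $i<\theta$ with $h(\xi)<i$ for almost all $\xi\in T$. For these $\xi$ we have $e_\xi(\beta_i)\geq\nu^*$, contradicting $\nu(\beta_i)=\nu^*$.
\end{proof}

\begin{theo}\label{levels}
Let $\kappa$ be extendible and let $\lambda>\kappa$ be weakly exacting. There is $\mu<\kappa$ such that the following holds in every generic extension by $\Coll(\omega,\mu)$. If $M\in\HOD$ is transitive, $\lambda\in M$ and $\HOD\models|M|\leq\lambda^{+\omega}$, then there is an elementary embedding $j:M\to M$ with $\kappa<\crit(j)<\lambda=j(\lambda)$.
\end{theo}

\begin{proof}
The cardinal $\lambda$ has cofinality $\omega$ and is regular in HOD, so HOD does not have the $\kappa$-cover property. Let $\mu<\kappa$ be as in Lemma \ref{cofinality}, and put $\theta_n=(\lambda^{+n})^{\HOD}$. By that lemma and induction, $\cof(\theta_n)\leq\mu$ for all $n$. So each $\theta_n$ has cofinality $\omega$ in the extension $V[G]$.

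By induction on $n$, every non-empty set in HOD of size at most $\theta_n$ there is $\lambda$-decomposable in $V[G]$. This is clear for $n=0$. For the inductive step, a set of size $\theta_{n+1}$ in HOD is, in $V[G]$, a countable union of sets in HOD of size at most $\theta_n$ there. Taking one more countable union, we see that $M$ is $\lambda$-decomposable in $V[G]$. Now apply Proposition \ref{berkeley} with $\alpha=\kappa$.
\end{proof}

Recall that an inner model $N$ of ZFC is a \emph{weak extender model} for the supercompactness of $\kappa$ if for every $\gamma\geq\kappa$ there is a normal fine measure $U$ on $\mathcal P_\kappa(\gamma)$ with $\mathcal P_\kappa(\gamma)\cap N\in U$ and $U\cap N\in N$. We use two theorems of Woodin (\cite{SEM}; see also \cite{BKW}):
\begin{itemize}
\item If $\kappa$ is extendible and the HOD Hypothesis holds, then HOD is such a model.
\item If $N$ is such a model, $\gamma>\kappa$, and $j:V^N_{\gamma+1}\to V^N_{j(\gamma)+1}$ is elementary with $\crit(j)\geq\kappa$, then $j\in N$.
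\end{itemize}

\begin{cor}
Let $\kappa$ and $\delta$ be as in Theorem \ref{main}, and assume that the $\mathrm{GCH}$ holds in $\HOD$. The following are equivalent:
\begin{enumerate}
\item The $\HOD$ Hypothesis fails.
\item In some extension by a forcing of size less than $\kappa$, there are $\lambda$ and an elementary embedding
$$j:V^{\HOD}_{\lambda+\omega}\to V^{\HOD}_{\lambda+\omega}$$
with $\kappa<\crit(j)<\lambda=j(\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: By Theorem \ref{main}, there is a weakly exacting $\lambda>\kappa$. In HOD we have $|V_\lambda|=\lambda$, and hence $|V_{\lambda+\omega}|=\lambda^{+\omega}$. So Theorem \ref{levels} applies.

$(2)\Rightarrow(1)$: Suppose the HOD Hypothesis holds. Normal fine measures on $\mathcal P_\kappa(\gamma)$ generate normal fine measures after forcing of size less than $\kappa$. So HOD is still a weak extender model in the extension. Therefore $j\restriction V^{\HOD}_{\lambda+2}\in\HOD$, which contradicts Kunen's theorem in HOD.
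\end{proof}

\subsection{On small forcing}

Laver \cite{Lav97} observed that $\Coll(\omega,\omega_1)$ may create rank-into-rank embeddings at a cardinal of cofinality $\omega_1$. L\"ucke and Poveda asked whether small forcing can create exacting or ultraexacting cardinals \cite[Question 3]{LP}. They gave a negative answer assuming the Weak HOD Conjecture, and left open whether that assumption is necessary. In ZFC they proved the following.

\begin{theo}[\cite{LP}]\label{LPtheo}
Suppose $\mathbb P\in H(\lambda)$ forces that $\lambda$ is exacting (respectively, ultraexacting). If $\cof(\lambda)=\omega$, then $\lambda$ is exacting (respectively, ultraexacting).
\end{theo}

We show that the case of uncountable cofinality never arises. The tool is the theorem of Laver \cite{Lav07} and Woodin that $V$ is definable in any extension by a set forcing $\mathbb P$, from the parameter $V_{|\mathbb P|^++1}$.

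\begin{theo}\label{LS}
If $\mathbb P\in H(\lambda)$ forces that $\lambda$ is exacting (respectively, ultraexacting), then $\lambda$ is exacting (respectively, ultraexacting).
\end{theo}

\begin{proof}
Ultraexacting cardinals are exacting. So, by Theorem \ref{LPtheo}, it suffices to derive a contradiction from the assumption that $\lambda$ is exacting in $V[G]$ while $\mu=\cof^V(\lambda)$ is uncountable in $V$. As $\mu$ has cofinality $\omega$ in $V[G]$, we have $\mu\leq|\mathbb P|<\lambda$.

Work in $V[G]$. Let $\psi(x,r)$ define $V$, with $r\in V[G]_\lambda$. Choose $\alpha<\lambda$ above $\mu$ and above the rank of $r$. Choose a limit ordinal $\zeta>\lambda$ such that $\psi$ is absolute to $V[G]_\zeta$. Let $j:X\to V[G]_\zeta$ be as in Definition \ref{defexacting}. Then $j$ fixes $r$, $\lambda$ and all ordinals $\leq\mu$.

By elementarity, $X$ contains an increasing, continuous and cofinal map $c:\mu\to\lambda$ that satisfies $\psi(c,r)$. The map $j(c)$ has the same properties, so both $c$ and $j(c)$ belong to $V$. Since $\mu$ is regular and uncountable in $V$, they agree on a closed unbounded subset of $\mu$. For $i$ in that set,
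$$j(c(i))=j(c)(i)=c(i).$$
Thus the non-trivial elementary embedding $j\restriction V[G]_\lambda$ has unboundedly many fixed points below $\lambda$, contrary to \eqref{kunen}.
\end{proof}

Weakly exacting cardinals behave differently when the HOD Hypothesis fails.

\begin{cor}
Let $\kappa$ and $\delta$ be as in Theorem \ref{main}, and suppose the $\HOD$ Hypothesis fails. If $G\s\Coll(\omega,\omega_1)$ is generic, then in $V[G]$ there is a weakly exacting cardinal above $\kappa$ that is neither weakly exacting in $V$ nor exacting in $V[G]$.
\end{cor}

\begin{proof}
The forcing is small, so in $V[G]$ the cardinal $\kappa$ is extendible and $\delta$ is the critical point of an I2-embedding. By weak homogeneity, $\HOD^{V[G]}\s\HOD$. By Theorem \ref{main} and Lemma \ref{basic}, some ordinal above $\kappa$ has cofinality $\omega$ and is regular in HOD, hence in $\HOD^{V[G]}$. So the HOD Hypothesis fails in $V[G]$, by Proposition \ref{HHcover}.

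The ordinals below $\delta$ of cofinality $\omega_1$ in $V$ form a stationary subset of $S^\delta_\omega$ in $V[G]$. By Theorem \ref{main} in $V[G]$, some such ordinal $\lambda>\kappa$ is weakly exacting there. It is not weakly exacting in $V$, because of its cofinality. By the proof of Theorem \ref{LS}, it is not exacting in $V[G]$.
\end{proof}

In particular, unless $\mathsf T$ proves the HOD Hypothesis, ``weakly exacting'' cannot be replaced by ``exacting'' in clause (2) of Theorem \ref{main}. We do not know whether it can be so replaced in clause (3).

\end{document}
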